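\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{Th}{Theorem}
\newtheorem{Le}{Lemma}
\newtheorem{Zam}{Remark}
\renewcommand{\le}{\leqslant}\renewcommand{\ge}{\geqslant}
\newcommand{\ve}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\mm}{\mathfrak m}
\newcommand{\sums}{\mathop{{\sum}^*}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}

\begin{document}
\title{The mean values of Frobenius numbers and of continued fraction lengths for a fixed modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Ustinov's formula for the mean of the Frobenius number with one of its three arguments fixed, and Porter's formula for the mean length of the Euclidean algorithm with a fixed denominator, were both proved with a remainder of exponent $1/6$. We obtain the exponent $25/64$ in both problems for every modulus, and the exponent $1/2$ in mean square. For Porter's remainder $\Delta(q)$ we also prove the matching lower bound, so that
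$$\sum_{2\le q\le Q}q\,\Delta(q)^2=Q^{1+o(1)}.$$
The upper bounds hold uniformly for all Gauss--Kuzmin statistics. For the two-sided statistics, any further gain in the pointwise exponent would be progress towards the Ramanujan--Petersson conjecture.

\section{Introduction}
Let $a,b,c$ be positive integers with $(a,b,c)=1$. Denote by $f(a,b,c)$ the greatest integer that is not a combination of $a,b,c$ with positive integer coefficients. It exceeds the Frobenius number by $a+b+c$. Put
$$
R(a;x_1,x_2)=\frac1{a^{7/2}(x_1x_2)^{3/2}}\sum_{b\le x_1a}\ \sum_{\substack{c\le x_2a\\(a,b,c)=1}}\left(f(a,b,c)-\frac8\pi\sqrt{abc}\right).
$$
Ustinov \cite{U1} solved Arnold's problem on the mean of $f$ in the following form.

\begin{Th}[Ustinov]\label{ThU}
For fixed $x_1,x_2>0$ we have $R(a;x_1,x_2)\ll a^{-1/6+\ve}$.
\end{Th}

Frolenkov \cite{Fr} showed that the exponent becomes $1/2$ if one also sums over $a$. Our first result shows that no cancellation between different $a$ is needed for this.

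Let $\theta\ge0$ be a number such that $|\lambda(n)|\le\tau(n)n^\theta$ for the Hecke eigenvalues of all Maass cusp forms on $SL_2(\Z)$. By Kim and Sarnak \cite{KS} one may take $\theta=7/64$, so that $1/2-\theta=25/64$. The Ramanujan--Petersson conjecture allows $\theta=0$.

\begin{Th}\label{ThF}
Fix $\kappa\ge1$. Let $R(a)$ be the supremum of $|R(a;x_1,x_2)|$ over $x_1,x_2\ge1/\kappa$ with $1/\kappa\le x_1/x_2\le\kappa$. Then
$$
R(a)\ll_{\kappa,\ve}a^{-1/2+\theta+\ve},\qquad \sum_{a\le Q}a\,R(a)^2\ll_{\kappa,\ve}Q^{1+\ve}.
$$
\end{Th}

\begin{Zam}
For fixed $x_1,x_2,x_3>0$ the second bound and Cauchy's inequality give
$$
\sum_{a\le x_3N}\Biggl|\sum_{b\le x_1N}\sum_{\substack{c\le x_2N\\(a,b,c)=1}}\left(f(a,b,c)-\frac8\pi\sqrt{abc}\right)\Biggr|\ll N^{4+\ve}.
$$
This is the estimate of \cite{Fr}, with the absolute value moved inside the sum over $a$.
\end{Zam}

The exponent $1/6$ in Theorem \ref{ThU} comes from an older problem. For a rational $r=[0;a_1,\dots,a_s]\in(0,1)$ with $a_s\ge2$ and an interval $J\subset(0,1)$, the Gauss--Kuzmin statistic is
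$$s_J(r)=\#\{1\le j\le s:\ [0;a_j,\dots,a_s]\in J\}.$$
For $J=(0,1)$ it is the length $s(r)$, that is, the number of steps in the Euclidean algorithm. Heilbronn \cite{He} found the leading term of its mean over the fractions with denominator $q$. In 1975 Porter \cite{Po} proved that, with a certain constant $C_P$,
\begin{equation}\label{porter}
\frac1{\varphi(q)}\sums_{a=1}^{q}s\left(\frac aq\right)=\frac{2\log2}{\zeta(2)}\log q+C_P+\Delta(q),\qquad \Delta(q)\ll q^{-1/6+\ve}.
\end{equation}
Ustinov \cite{U2} extended this to Gauss--Kuzmin statistics, with the same exponent. Bykovskii and Frolenkov \cite{BF} later improved both remainders by a new method.\footnote{The exponent reached in \cite{BF} is, as we recall it, $1/6+1/27$. We have not been able to recheck this figure. No proof below depends on it.} Our main results are the next two theorems.

\begin{Th}\label{ThP}
For every interval $J\subset(0,1)$ there is a constant $C(J)$ such that, for $q\ge2$,
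$$
\frac1{\varphi(q)}\sums_{a=1}^{q}s_J\left(\frac aq\right)=\frac{2\log q}{\zeta(2)}\int_J\frac{d\eta}{1+\eta}+C(J)+\Delta_J(q),
$$
where, uniformly in $J$,
$$
\Delta_J(q)\ll_\ve q^{-1/2+\theta+\ve},\qquad\sum_{2\le q\le Q}q\,\Delta_J(q)^2\ll_\ve Q^{1+\ve}.
$$
In particular, $\Delta(q)\ll q^{-25/64+\ve}$ for all $q$, and $|\Delta(q)|\le q^{-1/2+\ve}$ for almost all $q$.
\end{Th}

\begin{Th}\label{ThL}
The remainder in \eqref{porter} satisfies $\sum_{2\le q\le Q}q\,\Delta(q)^2=Q^{1+o(1)}$. In particular, the estimate $\Delta(q)\ll q^{-1/2-\delta}$ is false for every $\delta>0$.
\end{Th}

Theorem \ref{ThP} follows from a statement about the equation
\begin{equation}\label{eq}
xx'+yy'=q,\qquad x,x'\ge1 .
\end{equation}
Let $I,J\subset[0,1]$ be intervals of any kind, single points included. Denote by $N(q;I,J)$ the number of integer solutions with $y/x\in I$ and $y'/x'\in J$. Let $N^*(q;I,J)$ count those among them with $(x,y)=(x',y')=1$. Put
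$$\mm(I,J)=\int_I\int_J\frac{d\xi\,d\eta}{(1+\xi\eta)^2}.$$

\begin{Th}\label{ThN}
{\rm(a)} There are constants $C(I,J)=O(1)$ such that
$$
N^*(q;I,J)=\varphi(q)\left(\frac{\mm(I,J)}{\zeta(2)}\log q+C(I,J)\right)+E^*(q;I,J),
$$
where, uniformly in $I$ and $J$,
$$E^*(q;I,J)\ll q^{1/2+\theta+\ve},\qquad \sum_{q\le Q}E^*(q;I,J)^2\ll Q^{2+\ve}.$$

{\rm(b)} Conversely, suppose that $0\le\vartheta<1/2$ and that $E^*(q;I,J)\ll q^{1/2+\vartheta}$ uniformly in $I,J$. Then $\lambda_u(q)\ll_{u,\ve}q^{\vartheta+\ve}$ for every Hecke--Maass cusp form $u$ on $SL_2(\Z)$ with $L(1/2,u)\ne0$.
\end{Th}

The proofs draw on several earlier ideas. The passage to \eqref{eq} is Heilbronn's. The description of $f$ as a covering radius is due to Kannan \cite{Ka}, and Marklof \cite{Ma} applied it to limit laws. Hecke operators are combined with Sobolev inequalities by Clozel, Oh and Ullmo \cite{COU}. Grimmelt and Merikoski \cite{GM} count matrices with smooth dyadic weights directly on $SL_2(\R)$, and note that Poisson summation handles skewed ranges. For the lower bound we use Estermann's function \cite{Es} and an identity for the additive divisor sum, whose spectral theory is due to Motohashi \cite{Mo1}.

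The main difficulty is the sharp boundary of $I\times J$, since smoothing it at a single scale costs a power of $q$. We cut the region into $O(\log^3q)$ boxes whose sides follow the two horocycle directions. Each box is close to a subgroup, and for this reason it contributes the same error $q^{1/2+\theta+\ve}$ however thin it is.

\section{Auxiliary statements and notation}
The functions $\tau,\sigma,\varphi,\mu$ have their usual meaning, $*$ is Dirichlet convolution, and $e(x)=e^{2\pi ix}$. A starred sum runs over reduced residues, and $\bar h$ is the inverse of $h$ to the modulus in question. The small number $\ve>0$ may change from line to line.

For a sequence $E(q)$ and an integer $Q\ge2$ define the norm
$$
\|E\|_Q=Q^{-\theta}\max_{q\le Q}|E(q)|+\Bigl(\frac1Q\sum_{q\le Q}|E(q)|^2\Bigr)^{1/2}.
$$
Call $E$ \emph{small} if $\|E\|_Q\ll_\ve Q^{1/2+\ve}$ for all $Q$. In this way the pointwise and mean square bounds are proved together.

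\begin{Le}\label{small}
Let $E$ be small and $E'(n)\ll n^\ve\sum_{q|n}|E(q)|$. Then $E'$ is small, and
$$E'(n)/n\ll n^{-1/2+\theta+\ve},\qquad \sum_{n\le Q}|E'(n)|^2/n\ll Q^{1+\ve}.$$
\end{Le}
\begin{proof}
The pointwise bound is clear. By Cauchy's inequality,
$\sum_{n\le Q}|E'(n)|^2\ll Q^{1+\ve}\sum_{q\le Q}|E(q)|^2/q$. It remains to sum over dyadic ranges.
\end{proof}

Let $G=SL_2(\R)$ and $\Gamma=SL_2(\Z)$. We identify $g\Gamma$ with the lattice $g\Z^2$. The Haar measure is $dg=|g_{11}|^{-1}dg_{11}\,dg_{12}\,dg_{21}$, for which $G/\Gamma$ has volume $\zeta(2)$. The mean of a function $\Phi$ on $G/\Gamma$ is denoted by $\langle\Phi\rangle$. Put
$$
g_t=\begin{pmatrix}t^{1/2}&0\\0&t^{-1/2}\end{pmatrix},\quad
X_0=\frac12\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
X_1=\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad
X_2=\begin{pmatrix}0&0\\-1&0\end{pmatrix}.
$$
The $X_i$ act by $X_i\Phi(g)=\frac d{dv}\Phi(e^{vX_i}g)|_{v=0}$. We write $\nabla=(X_0,X_1,X_2)$, and $\Omega$ is the Casimir operator. The Hecke operators are
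$$
T_q\Phi(g)=\sum_{[\Z^2:L]=q}\Phi(q^{-1/2}gL),\qquad T_q^0\Phi=T_q\Phi-\sigma(q)\langle\Phi\rangle .
$$
If $\Phi$ is smooth and constant outside a compact set, then $X_iT_q^0\Phi=T^0_qX_i\Phi$.

\begin{Le}\label{hecke}
Let $\Phi$ be smooth and constant outside a compact set, with $\|\Phi\|_2\le B$ and $\|\Omega\Phi\|_2\le Q^AB$. Then the sequence $E(q)=\|T_q^0\Phi\|_2$ satisfies $\|E\|_Q\ll_{A,\ve}BQ^{1/2+\ve}$.
\end{Le}
\begin{proof}
Use the spectral decomposition of the orthogonal complement of the constants in $L^2(G/\Gamma)$. On each component $\Omega$ acts by a scalar $\omega$, and $T_q$ acts by $q^{1/2}\lambda(q)$. Here $\lambda$ is the normalized Hecke eigenvalue of a Maass cusp form, a holomorphic cusp form or a unitary Eisenstein series. In the last two cases $|\lambda(q)|\le\tau(q)$, by Deligne's theorem \cite{De} and trivially. Hence $E(q)\le\tau(q)q^{1/2+\theta}B$.

For Maass forms Iwaniec \cite{Iw} proved that $\sum_{q\le Q}|\lambda(q)|^2\ll Q(1+|\omega|)^\ve$. If $\nu$ is the spectral measure of $\Phi-\langle\Phi\rangle$, we obtain
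$$\sum_{q\le Q}E(q)^2\ll Q^{2+\ve}\int(1+|\omega|)^\ve d\nu\ll Q^{2+\ve+A\ve}B^2$$
by H\"older's inequality.
\end{proof}

The second part of the next lemma is a form of the Brezis--Gallouet inequality \cite{BG}.

\begin{Le}\label{sob}
Let $\Psi$ be smooth on $G/\Gamma$, and let $U>0$.

{\rm(a)} For $0<\delta_1,\delta_2\le1$ we have
$$
|\Psi(g_U^{-1})|\ll\left(\frac{1+\delta_1U+\delta_2/U}{\delta_1\delta_2}\right)^{1/2}\sum_Z\|Z\Psi\|_2,
$$
where $Z$ runs over the products of at most three of the operators $X_0,\delta_1X_1,\delta_2X_2$.

{\rm(b)} For $0<\delta\le1/2$ we have
$$
\int_U^{2U}|\Psi(g_t)|\frac{dt}t\ll\Bigl((U+U^{-1})\log\frac1\delta\Bigr)^{1/2}\bigl(\|\Psi\|_2+\|\nabla\Psi\|_2\bigr)+\delta\sup|\nabla\Psi|.
$$
\end{Le}
\begin{proof}
For $(u,v,w)\in[-1,1]^3$ put $b(u,v,w)=e^{uX_0}e^{v\delta_1X_1}e^{w\delta_2X_2}$. This map is injective, and $dg=\frac12\delta_1\delta_2\,du\,dv\,dw$.

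Suppose that $b'g_U^{-1}=bg_U^{-1}\gamma$ for two such matrices and some $\gamma\in\Gamma$. Then $\gamma=g_Ub^{-1}b'g_U^{-1}$, so
$$\gamma_{11},\gamma_{22}\ll1,\qquad\gamma_{12}\ll\delta_1U,\qquad\gamma_{21}\ll\delta_2/U.$$
Since $\gamma_{12}\gamma_{21}=\gamma_{11}\gamma_{22}-1$ is bounded, there are $O(1+\delta_1U+\delta_2/U)$ such $\gamma$. Consequently, for every function $\Xi$ on $G/\Gamma$,
\begin{equation}\label{mult}
\int_{[-1,1]^3}|\Xi(b(u,v,w)g_U^{-1})|^2du\,dv\,dw\ll\frac{1+\delta_1U+\delta_2/U}{\delta_1\delta_2}\|\Xi\|_2^2 .
\end{equation}

(a) Put $\psi(u,v,w)=\Psi(b(u,v,w)g_U^{-1})$. The one-dimensional Sobolev inequality, applied in each variable, gives
$$|\psi(0,0,0)|^2\ll\sum_{i,j,k\in\{0,1\}}\int_{[-1,1]^3}|\partial_u^i\partial_v^j\partial_w^k\psi|^2 .$$
The derivatives $\partial_u,\partial_v,\partial_w$ correspond to the elements
$$X_0,\qquad \mathrm{Ad}(e^{uX_0})\delta_1X_1,\qquad \mathrm{Ad}(e^{uX_0}e^{v\delta_1X_1})\delta_2X_2 .$$
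The basis $X_0,\delta_1X_1,\delta_2X_2$ has bounded structure constants, because $\delta_1\delta_2\le1$. So these elements are combinations of this basis whose coefficients are bounded together with their derivatives. Each mixed derivative of $\psi$ is therefore a bounded combination of the functions $Z\Psi$. Now apply \eqref{mult}.

(b) Take $\delta_1=\delta_2=1$, and define $\psi$ with $1/U$ in place of $U$. Then $\psi(u,0,0)=\Psi(g_{Ue^u})$. Integration along the radii of the disc $r^2=v^2+w^2\le1$ gives
$$|\psi(u,0,0)|\ll\iint_{r\le1}\Bigl(|\psi|+\frac{|\partial_v\psi|+|\partial_w\psi|}r\Bigr)dv\,dw .$$
The part $r\le\delta$ of the second term is $O(\delta\sup|\nabla\Psi|)$. Integrate the rest over $0\le u\le\log2$, and use Cauchy's inequality and \eqref{mult}.
\end{proof}

\begin{Le}\label{prim}
Let $\omega\in C^1$ be supported in $[1/4,4]$, with $\omega,\omega'\ll1$. Let $\phi$ be supported in $[-1/4,5/4]$ and have total variation $O(1)$. Then, for $Y>0$ and $-1/4\le\eta\le5/4$,
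$$
\sum_{x\ge1}\frac1{x^2}\sum_{\substack{y\in\Z\\(x,y)=1}}\omega\left(\frac{x^2(1+\eta y/x)}Y\right)\phi\left(\frac yx\right)
=\frac1{2\zeta(2)}\int_0^\infty\omega(t)\frac{dt}t\int\phi(\xi)\,d\xi+O\left(\frac{(1+Y)^\ve}{Y^{1/2}}\right).
$$
\end{Le}
\begin{proof}
Only $x\asymp\sqrt Y$ occur. By M\"obius inversion the inner sum equals
$$\varphi(x)\int\omega\bigl(x^2(1+\xi\eta)/Y\bigr)\phi(\xi)\,d\xi+O(\tau(x)).$$
Now sum over $x$ by parts, using $\sum_{x\le X}\varphi(x)/x=X/\zeta(2)+O(\log(2+X))$.
\end{proof}

\section{On the covering radius}
Let $\triangle=\{(u,v):u,v\ge0,\ u+v\le1\}$. For a plane lattice $\Lambda$ put
$$\varrho(\Lambda)=\min\{r:\ r\triangle+\Lambda=\R^2\},\qquad \varrho_\Lambda(t_1,t_2)=\varrho(\diag(t_1,t_2)\Lambda).$$
Kannan's formula \cite{Ka} states that, for $(a,b,c)=1$,
\begin{equation}\label{kannan}
f(a,b,c)=\varrho_L(b,c),\qquad L=L(b,c)=\{(u,v)\in\Z^2:\ bu+cv\equiv0\pmod a\}.
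\end{equation}
Let $m_1(\Lambda)\le m_2(\Lambda)$ be the Euclidean successive minima. We use three elementary properties.
\begin{enumerate}
\item $\varrho(\Lambda)\asymp m_2(\Lambda)\asymp\det\Lambda/m_1(\Lambda)$. Hence the set $\{\varrho>r\}\subset G/\Gamma$ has measure $O(r^{-2})$, and the set $\{\varrho\le r\}$ is compact.
\item $\varrho_\Lambda$ is homogeneous of degree one and nondecreasing in each variable.
\item $\varrho(g\Lambda)\le(1+O(\|g-1\|))\varrho(\Lambda)$. Indeed, $g\triangle$ lies in a translate of $(1+O(\|g-1\|))\triangle$.
\end{enumerate}

\begin{Le}\label{H}
The sequence
$\displaystyle H(q)=\int_0^\infty|T_q^0\varrho(g_t)|\min(t,t^{-1})^{3/2}\frac{dt}t$
is small.
\end{Le}
\begin{proof}
Let $Q$ be large and $q\le Q$. For $L$ of index $q$, property 1 gives
$$\varrho(q^{-1/2}g_tL)\ll\bigl(Q\max(t,t^{-1})\bigr)^{1/2}.$$
Thus the values of $t$ outside $[Q^{-2},Q^2]$ contribute $O(1)$ to $H(q)$. For the other $t$, all the values of $\varrho$ that occur are less than $Q^3$.

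Let $\Phi$ be the convolution of $\min(\varrho,Q^3)$ with a smooth probability density on $G$, concentrated at scale $Q^{-6}$ near the identity. Then $\Phi$ is constant outside a compact set, and its derivatives of order at most three are $Q^{O(1)}$. Properties 1 and 3 give
$$
\Phi=\min(\varrho,Q^3)+O(Q^{-3}),\qquad\langle\Phi\rangle=\langle\varrho\rangle+O(Q^{-3}),\qquad|\nabla\Phi|\ll\Phi,\qquad\|\Phi\|_2^2\ll\log Q .
$$
So we may replace $\varrho$ by $\Phi$ at the cost of $O(1)$. Apply Lemma \ref{sob}(b) to $\Psi=T_q^0\Phi$ with $\delta=Q^{-5}$, and sum over $U=2^j$. The series $\sum_U(U+U^{-1})^{1/2}\min(U,U^{-1})^{3/2}$ converges. Therefore
$$H(q)\ll1+\sqrt{\log Q}\,\Bigl(\|T_q^0\Phi\|_2+\sum_{i=0}^2\|T_q^0X_i\Phi\|_2\Bigr).$$
Lemma \ref{hecke} completes the proof.
\end{proof}

\section{Extraction of the density}
\begin{Le}\label{dens}
Let $B\asymp C\gg a$ and $w(t)=\frac13\min(Ct^{1/2},Bt^{-1/2})^3$. Then
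$$
\sum_{\substack{b\le B,\ c\le C\\(a,b,c)=1}}\bigl(f(a,b,c)-\langle\varrho\rangle\sqrt{abc}\bigr)
=\frac{\varphi(a)}{a^{3/2}}\sum_{n^2|a}\mu(n)\int_0^\infty T^0_{a/n^2}\varrho(g_t)\,w(t)\frac{dt}t+O(B^2a^{1+\ve}).
$$
\end{Le}
\begin{proof}
The lattices in \eqref{kannan} are the sublattices $L$ for which $\Z^2/L$ is cyclic of order $a$. Fix one of them. Let $L^\perp$ be the lattice of pairs $(b,c)$ such that $a\mid bu+cv$ for all $(u,v)\in L$. It is the rotation of $L$ through a right angle, and $L^\perp/a\Z^2$ is cyclic of order $a$.

The pairs with $(a,b,c)=1$ and $L(b,c)=L$ are those that generate this cyclic group. Their indicator function is therefore
$$\sum_{d|a}\mu(d)\mathbf 1_{\Lambda_d},\qquad\Lambda_d=dL^\perp+a\Z^2 .$$
The lattice $\Lambda_d$ has determinant $ad$. It has a fundamental domain $P\subset[0,\ell]^2$ with $\ell\ll\min(d\,m_2(L),a)$.

Let $W(t_1,t_2)$ be either $\varrho_L(t_1,t_2)$ or $\sqrt{at_1t_2}$, extended by zero outside the positive quadrant. It is nondecreasing in each variable, and $W\ll m_2(L)\max(|t_1|,|t_2|)$. The value $W(z)$ lies between the means of $W$ over $z-P$ and over $z+P$. Hence
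$$
\sum_{z\in\Lambda_d\cap((0,B]\times(0,C])}W(z)=\frac1{ad}\int_0^B\int_0^CW\,dt_2\,dt_1+O\left(\frac{B^2m_2(L)^2}a\right).
$$

We now sum the error terms. A shortest vector of $L$ has the form $kz$, where $z\in\Z^2$ is primitive, $k\mid a$ and $|z|\ll\sqrt a$. Exactly $k$ lattices of index $a$ have $kz$ as a primitive vector. So
$$\sum_Lm_2(L)^2\ll a^2\sum_{k|a}k\sum_{0<|z|\ll\sqrt a}\frac1{k^2|z|^2}\ll a^{2+\ve},$$
and the total error is $O(B^2a^{1+\ve})$.

Since $\sum_{d|a}\mu(d)/(ad)=\varphi(a)/a^2$, the main terms add up to
$$\frac{\varphi(a)}{a^2}\int_0^B\int_0^C\sqrt{at_1t_2}\sum_L\bigl(\varrho(a^{-1/2}g_{t_1/t_2}L)-\langle\varrho\rangle\bigr)dt_2\,dt_1 .$$
Every sublattice is uniquely an integer multiple of one with cyclic quotient. So the inner sum equals $\sum_{n^2|a}\mu(n)T^0_{a/n^2}\varrho(g_{t_1/t_2})$. Finally, put $t=t_1/t_2$ and integrate over $t_2$.
\end{proof}

\section{Splitting the problem into cases}\label{split}
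We turn to equation \eqref{eq}. To a solution we attach the numbers
$$t=x/x',\qquad\xi=y/x,\qquad\eta=y'/x'.$$
Then $q=xx'(1+\xi\eta)$ and
\begin{equation}\label{coord}
\frac1{\sqrt q}\begin{pmatrix}x&y\\-y'&x'\end{pmatrix}=g_t\,p(\xi,\eta),\qquad p(\xi,\eta)=\frac1{\sqrt{1+\xi\eta}}\begin{pmatrix}1&\xi\\-\eta&1\end{pmatrix}.
\end{equation}
Thus $(t,\xi,\eta)$ are coordinates on the open subset of $G$ where both diagonal entries are positive. A direct calculation gives
\begin{gather}
dg=\frac{dt}{2t}\,\frac{d\xi\,d\eta}{(1+\xi\eta)^2},\qquad X_0=t\partial_t,\label{haar}\\
X_1=t^{-1}\bigl((1+\xi\eta)\partial_\xi-\eta\,t\partial_t\bigr),\qquad X_2=t\bigl((1+\xi\eta)\partial_\eta+\xi\,t\partial_t\bigr).\label{fields}
\end{gather}

Let $F(t,\xi,\eta)$ be supported in $t\le2$ and $\xi,\eta\in[-1/4,5/4]$. Note that $1/2<1+\xi\eta<3$ there. Denote by $N(q;F)$ the sum of $F$ over the solutions of \eqref{eq}. We compare it with
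\begin{equation}\label{N0}
N^0(q;F)=\sum_{d|q}\frac qd\sum_{x\ge1}\frac1{x^2}\sum_{\substack{y\in\Z\\(x,y)=1}}\int F\left(\frac{d^2x^2(1+\eta y/x)}q,\frac yx,\eta\right)\frac{d\eta}{(1+\eta y/x)^2}.
\end{equation}

Fix a smooth function $V$ with $0\le V\le1$, $V(t)=1$ for $t\le1/2$, and $V(t)+V(1/t)=1$. Put $F_{I,J}=V(t)\mathbf 1_I(\xi)\mathbf 1_J(\eta)$. Interchanging $(x,y)$ and $(x',y')$, we see that
\begin{equation}\label{sym}
N(q;I,J)=N(q;F_{I,J})+N(q;F_{J,I}).
\end{equation}

Now fix $Q$ and let $q\le Q$. All the slopes $y/x$, $y'/x'$ that occur in $N$, and the slopes $y/x$ that occur in $N^0$, belong to the set $\mathcal F$ of fractions with denominator at most $2Q$. Distinct points of $\mathcal F$ are at least $(2Q)^{-2}$ apart.

Let $\alpha$ and $\beta$ be the least and the greatest points of $I\cap\mathcal F$. Fix a smooth nondecreasing function $\chi$, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$. Put
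$$\phi_k(\xi)=\chi\bigl(2^k(\xi-\alpha)\bigr)-\chi\bigl(2^k(\xi-\beta)-1\bigr),\qquad k\ge2 .$$
Let $k_0$ be the least integer with $2^{k_0}\ge(2Q)^2$, and set $\phi_I=\phi_{k_0}$. If $I\cap\mathcal F$ is empty, set $\phi_I=0$. In both cases $\phi_I=\mathbf 1_I$ on $\mathcal F$, and $\int|\phi_I-\mathbf 1_I|\ll1/Q$. For $\widetilde F=V(t)\phi_I(\xi)\phi_J(\eta)$ it follows that
\begin{equation}\label{smooth}
N(q;F_{I,J})=N(q;\widetilde F),\qquad N^0(q;F_{I,J})=N^0(q;\widetilde F)+O(Q^\ve).
\end{equation}

Write $\phi_{k_0}=\phi_2+\sum_{2\le k<k_0}(\phi_{k+1}-\phi_k)$. Each difference is a sum of two bump functions of width $2^{-k}$. Decompose $\phi_J$ in the same way. Also write $V(t)=\sum_{U=1,1/2,1/4,\dots}\omega(t/U)$, where $\omega(t)=V(t)-V(2t)$ is supported in $[1/4,2]$. The terms with $U<1/(4Q)$ contribute neither to $N$ nor to $N^0$.

In this way $\widetilde F$ is replaced by a sum of $O(\log^3Q)$ \emph{boxes}
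$$F=\omega(t/U)\,\phi(\xi)\,\psi(\eta).$$
Here $\phi$ and $\psi$ are supported in subintervals of $[-1/4,5/4]$ of lengths $O(\delta_1)$ and $O(\delta_2)$, and
$$\phi^{(j)}\ll_j\delta_1^{-j},\qquad\psi^{(j)}\ll_j\delta_2^{-j},\qquad Q^{-2}\ll\delta_1,\delta_2\le1,\qquad Q^{-1}\ll U\le1 .$$
Fix $\ve_0>0$. A box is of the \emph{first type} if $U\le\delta_2Q^{-\ve_0}$, and of the \emph{second type} otherwise.

\section{Evaluation of sums of the first type}
\begin{Le}\label{first}
For a box of the first type and $q\le Q$ we have $N(q;F)-N^0(q;F)\ll_{\ve_0}1$.
\end{Le}
\begin{proof}
Write the first row of the matrix as $(dx,dy)$ with $(x,y)=1$, and put $\xi=y/x$. Solutions exist only if $d\mid q$. They are then parametrized by the integers $y'$ in one residue class modulo $x$. With $z=dxy'/q$ we have
$$\eta=\frac z{1-\xi z},\qquad dz=\frac{d\eta}{(1+\xi\eta)^2},\qquad t=\frac{d^2x^2(1+\xi\eta)}q .$$
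The variable $z$ runs over a full arithmetic progression with difference $dx^2/q$. Replacing the sum over this progression by an integral gives exactly the corresponding term of \eqref{N0}.

As a function of $z$, the summand is supported in an interval of length $O(\delta_2)$, and its $j$-th derivative is $O(\delta_2^{-j})$. It vanishes identically unless $d^2x^2\asymp qU$. In that case
$$\frac{\delta_2}{dx^2/q}\asymp\frac{d\,\delta_2}U\ge Q^{\ve_0}.$$
By Poisson summation, the sum differs from the integral by $O_j(Q^{-(j-1)\ve_0})$ for every $j\ge2$. There are $O(Q)$ possible first rows, so it suffices to take $j$ large.
\end{proof}

\section{Evaluation of sums of the second type}
\begin{Le}\label{second}
For a box of the second type, $\|N(\cdot\,;F)-N^0(\cdot\,;F)\|_Q\ll Q^{1/2+\ve_0+\ve}$.
\end{Le}
\begin{proof}
We compare both quantities with $\mathcal V(q)=\sigma(q)\zeta(2)^{-1}\int_GF\,dg$.

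1. In \eqref{N0}, fix $d$ and $\eta$. Apply Lemma \ref{prim} with $Y=qU/d^2$ to the function $\phi(\xi)(1+\xi\eta)^{-2}$. Then integrate against $\psi(\eta)$ and use \eqref{haar}. This gives
$$
N^0(q;F)-\mathcal V(q)\ll Q^\ve\delta_2\sum_{d|q}\frac qd\,\frac d{\sqrt{qU}}\ll Q^{1/2+\ve}\,\frac{\delta_2}{\sqrt U}\ll Q^{1/2+\ve_0+\ve}.
$$

2. Regard $F$ as a smooth compactly supported function on $G$. Put
$$F_0(g)=F(g_Ug)=\omega(t)\phi(\xi)\psi(\eta),\qquad\Phi(g)=\sum_{\gamma\in\Gamma}F_0(g\gamma).$$
Then $T_q\Phi(g)$ is the sum of $F_0(q^{-1/2}g\gamma)$ over all integer matrices $\gamma$ of determinant $q$. Also $\langle\Phi\rangle=\zeta(2)^{-1}\int_GF\,dg$. By \eqref{coord},
$$N(q;F)-\mathcal V(q)=T_q^0\Phi(g_U^{-1}).$$

The support of $F_0$ has measure $O(\delta_1\delta_2)$ and lies in a fixed compact set. In particular, the sum defining $\Phi$ has $O(1)$ nonzero terms at each point. Let $Z$ be a product of at most three of $X_0,\delta_1X_1,\delta_2X_2$. By \eqref{haar} and \eqref{fields}, we have $ZF_0\ll1$ and $\Omega ZF_0\ll Q^{O(1)}$. Hence
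$$\|Z\Phi\|_2\ll\sqrt{\delta_1\delta_2},\qquad\|\Omega Z\Phi\|_2\ll Q^{O(1)}\sqrt{\delta_1\delta_2}.$$
For a box of the second type, $1+\delta_1U+\delta_2/U\ll Q^{\ve_0}$. Lemma \ref{sob}(a) therefore yields
$$|N(q;F)-\mathcal V(q)|\ll\frac{Q^{\ve_0}}{\sqrt{\delta_1\delta_2}}\sum_Z\|T_q^0Z\Phi\|_2 .$$
Now apply Lemma \ref{hecke} with $B\asymp\sqrt{\delta_1\delta_2}$. The factors $\sqrt{\delta_1\delta_2}$ cancel, and the lemma follows.
\end{proof}

\section{Proof of the upper bounds}
\begin{proof}[Proof of Theorem \ref{ThF}]
Apply Lemma \ref{dens} with $B=x_1a$ and $C=x_2a$, and divide by $a^{1/2}(BC)^{3/2}$. Since $w(t)\ll B^3\min(t,t^{-1})^{3/2}$, the result is uniformly
$$\ll\frac1a\sum_{q|a}H(q)+a^{-1/2+\ve}.$$
By Lemmas \ref{H} and \ref{small}, the theorem holds with $\langle\varrho\rangle$ in place of $8/\pi$. Comparison with Theorem \ref{ThU} as $a\to\infty$ shows that $\langle\varrho\rangle=8/\pi$.
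\end{proof}

\begin{proof}[Proof of Theorem \ref{ThN}(a)]
Sum Lemmas \ref{first} and \ref{second} over the $O(\log^3Q)$ boxes and use \eqref{smooth}. Since $\ve_0$ is arbitrary, the sequence $N(q;F_{I,J})-N^0(q;F_{I,J})$ is small, uniformly in $I$ and $J$.

Next, $N^0(q;F_{I,J})=\sum_{d|q}(q/d)\,S(q/d^2)$, where
$$S(Y)=\sum_{x\ge1}\frac1{x^2}\sum_{\substack{y/x\in I\\(x,y)=1}}\int_JV\left(\frac{x^2(1+\eta y/x)}Y\right)\frac{d\eta}{(1+\eta y/x)^2}.$$
For $1\le Y\le Y'\le2Y$ apply Lemma \ref{prim} with $\omega(t)=V(tY/Y')-V(t)$. Here $\int\omega(t)\,dt/t=\log(Y'/Y)$, so
$$S(Y')-S(Y)=\frac{\mm(I,J)}{2\zeta(2)}\log\frac{Y'}Y+O(Y^{-1/2+\ve}).$$
By Cauchy's criterion there is a constant $c(I,J)=O(1)$ such that
$$S(Y)=\frac{\mm(I,J)}{2\zeta(2)}\log Y+c(I,J)+O\bigl(Y^{-1/2}(1+Y)^\ve\bigr).$$
This also holds for $0<Y<1$, because then $S(Y)=O(1)$ and $\log Y\ll Y^{-1/2}$. Summing over $d$ and using \eqref{sym}, we obtain
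\begin{equation}\label{Nfull}
N(q;I,J)=\sum_{d|q}\frac qd\left(\frac{\mm(I,J)}{\zeta(2)}\log\frac q{d^2}+C(I,J)\right)+E(q;I,J),
\end{equation}
where $C(I,J)=c(I,J)+c(J,I)$ and $E$ is small.

Extracting the greatest common divisor of each row gives $N=\tau*N^*$. Also
$$\sigma=\tau*\varphi,\qquad\sum_{d|q}\frac qd\log\frac q{d^2}=\bigl(\tau*(\varphi\log)\bigr)(q),$$
as one checks by comparing Dirichlet series. Hence $E=\tau*E^*$, that is, $E^*=\mu*\mu*E$. By Lemma \ref{small}, $E^*$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThP}]
Let $a/q=[0;a_1,\dots,a_s]$ be reduced. Let $q_j$ be the denominators of the convergents, with $q_{-1}=0$ and $q_0=1$. Let $r_j$ be the remainders in the Euclidean algorithm, with $r_{-1}=q$ and $r_0=a$. For $0\le j\le s$ the quadruple
\begin{equation}\label{heil}
(x,y,x',y')=(q_j,q_{j-1},r_{j-1},r_j)
\end{equation}
solves \eqref{eq} and has $(x,y)=(x',y')=1$. Its slopes are
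$$\xi_j=[0;a_j,\dots,a_1],\qquad\eta_j=[0;a_{j+1},\dots,a_s].$$

A rational $\eta\in(0,1)$ has exactly one expansion ending in a partial quotient greater than $1$. With no restriction on the last partial quotient, a rational $\xi\in(0,1)$ has two expansions, while $0$ and $1$ have one each. Concatenating the expansions recovers $(a,j)$. Thus the pairs $(a,j)$ with $0\le j<s$ produce each solution counted by $N^*(q;[0,1],(0,1))$ twice if $0<\xi<1$, and once otherwise. Therefore
\begin{equation}\label{sJ}
\sums_{a=1}^qs_J(a/q)=N^*(q;[0,1],J)+N^*(q;(0,1),J).
\end{equation}
Since $\mm([0,1],J)=\int_Jd\eta/(1+\eta)$, the result follows from Theorem \ref{ThN}(a) and Lemma \ref{small}.
\end{proof}

\section{Proof of the lower bounds}
In this section $N(q)$, $N^*(q)$, $E(q)$ and $E^*(q)$ refer to $I=J=(0,1)$. Put
$$D(n)=\sum_{0<m<n}\tau(m)\tau(n-m),$$
the number of solutions of $uu'+vv'=n$ in positive integers.

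\begin{Le}\label{ident}
For odd $q$ we have $2N(q)=D(2q)-3D(q)-3\sigma(q)+2\tau(q)$.
\end{Le}
\begin{proof}
We count the solutions of \eqref{eq} with $|y|<x$ and $|y'|<x'$ in two ways.

There are $2N(q)$ solutions with $yy'>0$. The number with $yy'=0$ is
$$\sum_{xx'=q}(2x+2x'-3)=4\sigma(q)-3\tau(q).$$
For $yy'<0$ write $q=(x-|y|)x'+|y|(x'-|y'|)$. Up to the choice of sign, these are the positive solutions of $uu'+vv'=q$ with $u'>v'$. There are $\sigma(q)-\tau(q)$ positive solutions with $u'=v'$. So this case contributes $D(q)-\sigma(q)+\tau(q)$.

On the other hand, put $(u,v,u',v')=(x+y,x-y,x'+y',x'-y')$. This gives all the positive solutions of $uu'+vv'=2q$ with $u\equiv v$ and $u'\equiv v'\pmod2$. Since $q$ is odd, a solution fails one of these congruences exactly when $u,v'$ are both even or $u',v$ are both even. The two cases are disjoint, and each contains $D(q)$ solutions. So the total is $D(2q)-2D(q)$.
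\end{proof}

For a real sequence $b$ of polynomial growth put
$$
\widehat b(r,Y)=\sum_{n\ge1}b(n)\sin(2\pi nr)e^{-n/Y},\qquad
\mathcal L_m(b;k,Y)=\sums_{h\bmod k}\sin\frac{2\pi m\bar h}k\ \widehat b\left(\frac hk,Y\right).
$$
The following lemma is proved in the Appendix.

\begin{Le}\label{est}
Fix $0<\beta<1/4$. Let $Y\to\infty$ and $k\asymp Y^{1/2-\beta}$. Let $\gamma_0$ be Euler's constant.

{\rm(a)} For $m=1,2$ we have $\mathcal L_m(D;k,Y)=\pi^{-2}\varphi(k)Y\bigl(\log(Y/k^2)+\gamma_0+o(1)\bigr)$.

{\rm(b)} If $b(n)$ is $\tau(n)$, $\sigma(n)$ or $\sum_{d|n}(n/d)\log(n/d^2)$, then $\mathcal L_1(b;k,Y)=o(\varphi(k)Y)$.
\end{Le}

\begin{proof}[Proof of Theorem \ref{ThL}]
The upper bound is part of Theorem \ref{ThP}. For the lower bound, let $Q$ be large and put $Y=Q/\log^2Q$ and $K=Y^{1/2-\beta}$. Take $K<k\le2K$ with $4\mid k$.

The substitution $h\mapsto h+k/2$ replaces $\bar h$ by $\bar h+k/2$. It follows that $\mathcal L_1(b;k,Y)$ depends only on the values of $b$ at odd $n$. So Lemma \ref{ident} may be used inside $\mathcal L_1$.

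For $D_2(n)=D(2n)$ we have
$$\widehat{D_2}\left(\frac hk,Y\right)=\frac12\widehat D\left(\frac h{2k},2Y\right)+\frac12\widehat D\left(\frac{h+k}{2k},2Y\right).$$
Hence $\mathcal L_1(D_2;k,Y)=\frac12\mathcal L_2(D;2k,2Y)$. Put $\Lambda=\log(Y/k^2)+\gamma_0$, which tends to infinity. By \eqref{Nfull}, Lemmas \ref{ident} and \ref{est}, and the equality $\varphi(2k)=2\varphi(k)$,
$$
2\mathcal L_1(E;k,Y)=\frac{\varphi(k)Y}{\pi^2}\bigl(2(\Lambda-\log2)-3\Lambda+o(1)\bigr).
$$
Thus $|\mathcal L_1(E;k,Y)|\gg\varphi(k)Y$. Cauchy's inequality and summation over $k$ give
$$\sum_{k\le2K}\ \sums_{h\bmod k}\widehat E(h/k,Y)^2\gg K^2Y^2 .$$

The terms $n>Q$ contribute $O(1)$ to each $\widehat E(h/k,Y)$. For the other terms we use the large sieve inequality \cite[Ch.~7]{IK}:
$$\sum_{k\le2K}\ \sums_{h\bmod k}\Bigl|\sum_{n\le Q}b_ne(nh/k)\Bigr|^2\le(Q+4K^2)\sum_{n\le Q}|b_n|^2 .$$
We conclude that $\sum_{n\le Q}E(n)^2\gg K^2Y^2/Q\gg Q^{2-3\beta}$. As $E=\tau*E^*$, we also have
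$$\sum_{n\le Q}E(n)^2\ll Q^{1+\ve}\sum_{q\le Q}\frac{E^*(q)^2}q .$$

For $q\ge3$, formula \eqref{sJ} reads $\sum_a^*s(a/q)=2N^*(q)+\frac32\varphi(q)$. Therefore $\varphi(q)\Delta(q)=2E^*(q)$, and $q\Delta(q)^2\ge E^*(q)^2/q$. This proves that $\sum_{2\le q\le Q}q\Delta(q)^2\gg Q^{1-3\beta-\ve}$, where $\beta$ is arbitrarily small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThN}(b)]
The condition $L(1/2,u)\ne0$ forces $u$ to be even. So $u$ is a function on unimodular lattices that is invariant under rotations and reflections. Put
$$P(\Lambda)=\int_0^\infty u(g_t\Lambda)\frac{dt}t .$$
Then $P(\Z^2)$ is a nonzero multiple of $L(1/2,u)$.

For $(a,n)=1$ let $L_{a,n}=\{(x,z)\in\Z^2:z\equiv ax\pmod n\}$, and put $P^*(n)=\sum_a^*P(n^{-1/2}L_{a,n})$. Each sublattice of index $q$ is uniquely of the form $\diag(d,d')L_{a,n}$ with $dd'n=q$. Since $P$ is invariant under the $g_t$,
\begin{equation}\label{period}
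q^{1/2}\lambda_u(q)P(\Z^2)=(\tau*P^*)(q).
\end{equation}

Let $q\ge3$. Up to a reflection, the columns of the integer matrix in \eqref{coord} attached to \eqref{heil} form a basis of $L_{a,q}$. Split the integral defining $P$ at the points $t=r_j/q_j$, $0\le j<s$. This gives
$$P(q^{-1/2}L_{a,q})=\sum_{j=0}^sW(\xi_j,\eta_j),\qquad W(\xi,\eta)=\int_\eta^{1/\xi}u\bigl(g_t\,p(\xi,\eta)\bigr)\frac{dt}t .$$
In the range of integration, one column of $g_tp(\xi,\eta)$ has length $O(\min(t,t^{-1})^{1/2})$. So $u$ and its Lie derivatives are $O(\min(t,t^{-1})^A)$ there, for every $A$. Each differentiation in $\xi$ or $\eta$ costs a factor $O(t+t^{-1})$. Hence $W$ is continuous on $[0,1]^2$, and $\partial_\xi W$, $\partial_\eta W$, $\partial_\xi\partial_\eta W$ are bounded. It follows that $W$ is an integral of indicator functions of rectangles with respect to a finite signed measure.

The points $(\xi_j,\eta_j)$ with $j<s$ were described in the proof of Theorem \ref{ThP}. Those with $j=s$ run twice over the solutions counted by $N^*(q;(0,1/2),\{0\})$. The hypothesis therefore gives
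$$P^*(q)=\varphi(q)(A_u\log q+B_u)+O_u(q^{1/2+\vartheta})$$
with certain constants $A_u,B_u$. For prime $q$, formula \eqref{period} and the Kim--Sarnak bound show that $P^*(q)=o(q)$. Hence $A_u=B_u=0$. A second application of \eqref{period} gives $\lambda_u(q)\ll q^{\vartheta+\ve}$.
\end{proof}

\section{Appendix}
Let $(h,k)=1$ and $\sigma_\alpha(n)=\sum_{d|n}d^\alpha$. Estermann's function is
$$\mathcal E(s,\alpha;h/k)=\sum_{n\ge1}\sigma_\alpha(n)e(nh/k)n^{-s}.$$
We use the following facts; see \cite{Es} and \cite[Lemma 3.7]{Mo2}. The function continues meromorphically in $s$, with poles only at $s=1$ and $s=1+\alpha$. Its polar parts do not depend on $h$. For $\alpha=0$ the polar part is
$$\frac1k\left(\frac1{(s-1)^2}+\frac{2(\gamma_0-\log k)}{s-1}\right).$$
It satisfies the functional equation
\begin{multline*}
\mathcal E(s,\alpha;h/k)=2(2\pi)^{2s-\alpha-2}k^{1+\alpha-2s}\Gamma(1-s)\Gamma(1+\alpha-s)\\
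\times\Bigl(\mathcal E(1-s,-\alpha;\bar h/k)\cos\tfrac{\pi\alpha}2-\mathcal E(1-s,-\alpha;-\bar h/k)\cos\pi\bigl(s-\tfrac\alpha2\bigr)\Bigr).
\end{multline*}

Consequently the odd part
$$\mathcal S(s,\alpha;h/k)=\frac1{2i}\bigl(\mathcal E(s,\alpha;h/k)-\mathcal E(s,\alpha;-h/k)\bigr)$$
is entire, and
\begin{equation}\label{zero}
\mathcal S(0,0;h/k)=\frac k{\pi^2}\,\mathcal S(1,0;\bar h/k).
\end{equation}
By the Phragm\'en--Lindel\"of principle, for bounded $\alpha$ with $\RE\alpha\ge0$ and for $|\RE s|\le1/2$,
\begin{equation}\label{conv}
\mathcal E(s,\alpha;h/k)\ll\bigl(k(1+|s|)\bigr)^{1+\RE\alpha+\max(0,-2\RE s)+\ve}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{est}]
(a) Put
$$\Theta=\sum_{n\ge1}\tau(n)e(nh/k)e^{-n/Y}=\frac1{2\pi i}\int_{(2)}\Gamma(s)Y^s\mathcal E(s,0;h/k)\,ds .$$
Then $\widehat D(h/k,Y)=\IM(\Theta^2)$. Moving the contour to $\RE s=\ve$ gives
$$\Theta=\Theta_0+O(kY^\ve),\qquad\Theta_0=\frac Yk\Bigl(\log\frac Y{k^2}+\gamma_0\Bigr).$$
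For the odd part, move the contour to $\RE s=-1/2$. This gives
$$\IM\Theta=\mathcal S(0,0;h/k)+O(k^{2+\ve}Y^{-1/2}).$$
Since $\Theta_0$ is real, \eqref{zero} now yields
\begin{equation}\label{Dhat}
\widehat D(h/k,Y)=\frac{2k\Theta_0}{\pi^2}\,\mathcal S(1,0;\bar h/k)+O(Y^{1-\beta+\ve}).
\end{equation}

Consider the entire function
$$\mathcal Z(s)=\sums_{h\bmod k}\sin\frac{2\pi mh}k\,\mathcal S(s,0;h/k)-\frac{\varphi(k)\tau(m)}{2m^s}.$$
For $\RE s>1$ the sum over $h$ equals $\frac12\sum_n\tau(n)n^{-s}(c_k(n-m)-c_k(n+m))$, where $c_k$ is the Ramanujan sum. The subtracted term removes the contribution of $c_k(0)$. As $|c_k(n)|\le(n,k)$, we get $\mathcal Z(s)\ll_\ve\tau(k)$ on the line $\RE s=1+\ve$. On the line $\RE s=0$, estimate \eqref{conv} gives $\mathcal Z(s)\ll(k(1+|s|))^3$. By the Phragm\'en--Lindel\"of principle, $\mathcal Z(1)\ll k^{O(\ve)}$.

For $m=1,2$ we have $\tau(m)/m=1$. Multiply \eqref{Dhat} by $\sin(2\pi m\bar h/k)$ and sum over $h$. This proves (a).

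(b) The estimate for $\Theta$ already gives $\widehat\tau(h/k,Y)\ll kY^\ve$. The other two sequences are the value and the derivative at $z=0$ of $b_z(n)=n^{-z}\sigma_{1+2z}(n)$. Its sine transform is
$$\frac1{2\pi i}\int_{(3)}\Gamma(s)Y^s\mathcal S(s+z,1+2z;h/k)\,ds .$$
For $|z|\le\ve/2$, move the contour to $\RE s=\ve$. No poles are crossed, and \eqref{conv} gives the bound $O(k^2Y^{O(\ve)})=o(Y)$. Cauchy's formula gives the same bound for the derivative. Summation over $h$ proves (b).
\end{proof}

\end{document}
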